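# Analytical mass spectra and wave functions of unequal mass pseudoscalar and vector mesons from the full Salpeter equation, with error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract**

The analytical mass formulas available for heavy mesons in the $4\times4$ Bethe-Salpeter framework rest on approximations of unknown size. We derive formulas with proved errors for the ground and excited $0^-$ and $1^-$ states, keeping every Dirac amplitude and any quark mass ratio. We first find the thresholds at which a vector confining kernel becomes unstable. The kernel $\gamma_\mu\otimes\gamma^\mu$ is stable for $J/\psi$ and $\Upsilon$, but not for $\eta_c$, $\eta_b$, $B_c$ or $B_c^*$ unless the potential is screened. For stable or screened kernels we obtain the masses in closed form through second order in the heavy quark expansion, with hyperfine, $S$–$D$ and Coulomb terms. Without the Coulomb term, masses and wave functions follow to all orders. For the time-like oscillator kernel we also give explicit upper and lower bounds on every level at finite quark masses.

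## 1 Introduction

Mesons made of $c$ and $b$ quarks are the simplest systems in which to study confinement. Their spectra have been calculated in lattice QCD, effective theories, sum rules and potential models. The Bethe-Salpeter equation (BSE) gives relativistic wave functions along with the masses. Under the covariant instantaneous ansatz it becomes the Salpeter equation [1] in the meson rest frame. This equation is usually solved numerically [2–5].

Negash and Bhatnagar [6] treated it analytically for unequal masses and a confining $\gamma_\mu\otimes\gamma^\mu$ kernel. They dropped some of the vector amplitudes, replaced quark energies by masses and neglected the square of the potential. This gave an oscillator spectrum with degenerate $S$ and $D$ states. Gebrehana, Bhatnagar and Negash [7] refined the spin algebra and added one-gluon exchange with a weighting factor. Neither work bounds the resulting error in the masses.

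Even the existence of the levels is a delicate matter. Numerical work finds time-like vector confinement stable and full vector confinement unstable [3,4]. Lucha [8] proved that the spectrum is discrete for predominantly time-like oscillator kernels, in the pseudoscalar channel with massless quarks. Analytical two-sided bounds are known for the spinless Salpeter equation [9], which has neither spin nor negative-energy components.

In this paper we work with the full equation and obtain three results.

1. We find the stability thresholds of both channels for every mass ratio.
2. We derive the mass formula (20), with a proved remainder, and the wave functions (19). They replace Eqs. (32)–(34) of [6]. For unequal masses they correct [6,7] already at leading order.
3. We enclose every level of the time-like oscillator kernel between the explicit bounds (27). For the ground states in Table 1 the intervals are 3 to 15 MeV wide.

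Section 2 contains the derivations and numerical values. Section 3 compares them with earlier work and states their limits.

## 2 Formulation and solution of the mass spectral equations

Let $m_1,m_2>0$ be the quark masses, $\mathbf q$ the relative momentum and $\mathbf n=\mathbf q/q$. We write

$$\Sigma=m_1+m_2,\quad \mu=\frac{m_1m_2}{\Sigma},\quad \eta=\frac\mu\Sigma,\quad \omega_i=\sqrt{m_i^2+q^2},\quad E=\omega_1+\omega_2,\quad \mathcal E=E-\Sigma .$$

For an operator $O$, $O[f]$ means $\langle f,Of\rangle$. Norms are those of $L^2$ unless stated otherwise, and $c,c'$ denote positive constants.

Put $H_i=\boldsymbol\alpha\cdot\mathbf q+\gamma^0m_i$ and $\Lambda_i^\pm=\frac12(1\pm H_i/\omega_i)$. The Salpeter equations for $\chi=\psi\gamma^0$ are [3]

$$M\chi=H_1\chi-\chi H_2+\Lambda_1^+(W\chi)\Lambda_2^--\Lambda_1^-(W\chi)\Lambda_2^+,\qquad \Lambda_1^\pm\chi\Lambda_2^\pm=0. \tag{1}$$

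With $\mathbf r=i\nabla_q$, our kernel is

$$W\chi=V(r)\,(\chi-\xi\,\alpha^i\chi\alpha^i),\qquad V=v-C-\frac\kappa r,\qquad v=\frac{kr^2}{\sqrt{1+Ar^2}}, \tag{2}$$

where $k>0$, $A\ge0$, $\kappa\ge0$ and $0\le\xi\le1$. The value $\xi=1$ gives $\gamma_\mu\otimes\gamma^\mu$, and $\xi=0$ gives $\gamma^0\otimes\gamma^0$. The potential has the form used in [6,7]. We treat its parameters as constants for a given meson.

To solve the constraints, set

$$\tan\vartheta_i=q/m_i,\quad \vartheta_\pm=\tfrac12(\vartheta_1\pm\vartheta_2),\quad c_i=\cos\tfrac{\vartheta_i}2,\quad s_i=\sin\tfrac{\vartheta_i}2,\quad \sigma_n=\boldsymbol\sigma\cdot\mathbf n .$$

Write $\boldsymbol\alpha=\rho_1\boldsymbol\sigma$ and $\gamma^0=\rho_3$. The unitary matrix $U_i=c_i-i\rho_2\sigma_ns_i$ satisfies $H_i=\omega_iU_i\rho_3U_i^\dagger$. Hence

$$\chi=U_1\begin{pmatrix}0&X\\Y&0\end{pmatrix}U_2^\dagger ,$$

where the $2\times2$ matrices $X$ and $Y$ are the positive- and negative-energy amplitudes. In terms of $F=X+Y$ and $G=X-Y$,

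$$\begin{aligned}2\chi={}&\rho_1(c_1c_2F-s_1s_2\sigma_nF\sigma_n)-\rho_3(s_1c_2\sigma_nF+c_1s_2F\sigma_n)\\&+i\rho_2(c_1c_2G+s_1s_2\sigma_nG\sigma_n)+(s_1c_2\sigma_nG-c_1s_2G\sigma_n).\end{aligned}\tag{3}$$

The map $\chi\mapsto\chi-\xi\alpha^i\chi\alpha^i$ is diagonal in the Dirac basis. It multiplies $1,\rho_1$ by $1-3\xi$ and $\rho_2,\rho_3$ by $1+3\xi$. It multiplies $\boldsymbol\sigma,\rho_1\boldsymbol\sigma$ by $1+\xi$ and $\rho_2\boldsymbol\sigma,\rho_3\boldsymbol\sigma$ by $1-\xi$. Projecting (1) back on $F$ and $G$ therefore gives, exactly,

$$aF=MG,\qquad bG=MF,\qquad a=E+\sum_jw_jT_j^\dagger VT_j,\qquad \sum_jT_j^\dagger T_j=1. \tag{4}$$

The operator $b$ is obtained from $a$ by $\xi\to-\xi$ and $\vartheta_+\leftrightarrow\vartheta_-$. The pairs $(w_j;T_j)$ of $a$ are read from (3).

1. **For pseudoscalar mesons**, $F$ and $G$ are radial scalar functions, and the pairs are
$$(1-3\xi;\ \cos\vartheta_+),\qquad(1-\xi;\ \sin\vartheta_+\,\mathbf n). \tag{5}$$

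2. **For vector mesons**, $F=\mathbf F\cdot\boldsymbol\sigma$ and $G=\mathbf G\cdot\boldsymbol\sigma$, with $l=0$ and $l=2$ components. With $\Pi$ the projector on $\mathbf n$, the pairs are
$$\big(1+\xi;\ \cos\vartheta_+\Pi+\cos\vartheta_-(1-\Pi)\big),\quad(1+3\xi;\ \sin\vartheta_+\,\mathbf n\cdot),\quad(1-\xi;\ \sin\vartheta_-\,\mathbf n\times). \tag{6}$$

All $T_j$ are smooth in $\mathbf q$, with bounded derivatives. This parametrization is Lagaë's [2], and at $\xi=0,1$ the equations agree with Appendix A of [3].

**Stability**

We use the positivity criterion of Thouless [10], applied to the Salpeter equation in [4]. A channel is *stable* if $a,b\ge c$ and its masses are real and discrete. It is *unstable* if $a$ or $b$ is unbounded below. Positive operators are defined by Friedrichs extension from Schwartz functions.

Put $w=1+3\xi$ and assume

$$\pi w\kappa<4,\qquad w|C|<\Sigma\sqrt{1-(\pi w\kappa/4)^2}. \tag{7}$$

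By Kato's inequality $1/r\le\pi q/2$ [11], the $C$ and $\kappa$ terms of $a$ and $b$ are bounded by $w(|C|+\pi\kappa q/2)$. Also

$$E\ge\sqrt{\Sigma^2+4q^2}\ge\Sigma\sqrt{1-\lambda^2}+2\lambda q\qquad(0\le\lambda\le1). \tag{8}$$

So $a$ and $b$ without their $v$ terms are at least $cE$.

Let $a_+$ denote $b$ in the pseudoscalar channel and $a$ in the vector channel, and let $a_-$ be the other operator. The weights of $a_+$ are nonnegative, with $w_1\ge1$. Thus

$$a_+[f]\ge cE[f]+v[T_1f].$$

If $a_+[f]$ stays bounded, the functions $T_1f$ are uniformly localized in both $q$ and $r$. They are then precompact in $L^2$ by Rellich's criterion [12]. So are the functions $f$, because they are localized in $q$ and $T_1$ is uniformly invertible for bounded $q$.

Suppose that also $a_-\ge c$. Then

$$\mathcal K(F,G)=(a^{-1}G,\ b^{-1}F)$$

is compact and self-adjoint in the *energy norm*, whose square is $a[F]+b[G]$. Its eigenvalues are $\pm1/M_i$. The channel is stable, and

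$$\frac1{M_i}=\max_{\dim\mathcal S=i}\ \min_{(F,G)\in\mathcal S}\frac{2\,\mathrm{Re}\langle F,G\rangle}{a[F]+b[G]}. \tag{9}$$

The bound $a_-\ge c$ holds for $\xi\le\frac13$, since no weight is negative. It also holds in the vector channel for $m_1=m_2$, since the only negative weight then multiplies $\sin\vartheta_-=0$.

For unequal masses, $\tan2\vartheta_-=q(m_2-m_1)/(m_1m_2+q^2)$. So $|\vartheta_-|$ has its maximum $\vartheta_*$ at $q^2=m_1m_2$, with $\cos2\vartheta_*=2\sqrt\eta$. Define

$$\xi_V=\frac1{1+2\sin^2\vartheta_*}=\frac{m_1+m_2}{2(m_1+m_2-\sqrt{m_1m_2})}. \tag{10}$$

Take the vector channel with $\frac13<\xi<\xi_V$. Put $\mathbf f=T_1\mathbf G$ and $\mathbf t=\tan\vartheta_-\,\mathbf n$. The first two confining terms of $b$ are

$$(1-\xi)\,v[\mathbf f]-(3\xi-1)\,v[\mathbf t\cdot\mathbf f].$$

The function $\sqrt v$ has Lipschitz constant $\sqrt k$, so $\|[\sqrt v,e^{i\mathbf z\cdot\mathbf q}]\|\le\sqrt k\,|\mathbf z|$. The smooth symbol $\mathbf t$ has order $-1$, so its Fourier transform is integrable and decays rapidly. Consequently

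$$\|\sqrt v\,\mathbf t\cdot\mathbf f\|\le\tan\vartheta_*\|\sqrt v\,\mathbf f\|+c\sqrt k\,\|\mathbf f\|/\mu ,$$

with $c$ depending only on $\eta$. The condition $\xi<\xi_V$ is the same as $(3\xi-1)\tan^2\vartheta_*<1-\xi$. The two terms therefore sum to at least $-c'k\|\mathbf G\|^2/\mu^2$, and $b$ is strictly positive for small $k/\mu^3$.

For the converse, take a smooth $f$ supported in a thin momentum shell, and put $f_\varrho=e^{i\varrho q}f$. Differentiation gives $\|(r^2-\varrho^2)T_jf_\varrho\|=O(\varrho)$, and hence $\|(r-\varrho)T_jf_\varrho\|=O(1)$. The kinetic, constant and Coulomb terms stay bounded as $\varrho\to\infty$. Since $\sqrt v$ is Lipschitz,

$$a_-[f_\varrho]=v(\varrho)\sum_jw_j\|T_jf\|^2+O\big(\sqrt{v(\varrho)}\big).$$

In the pseudoscalar channel the sum is negative for $\xi>\frac13$ if the shell lies near $q=0$. In the vector channel, a longitudinal $f$ gives the factor $1-\xi(1+2\sin^2\vartheta_-)$. This is negative near $q^2=m_1m_2$ for $\xi>\xi_V$. We have proved the following.

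> **Result 1.** Assume (7). The $0^-$ channel is stable for $\xi\le\frac13$ and unstable for $\xi>\frac13$. The $1^-$ channel is unstable for $\xi>\xi_V$. It is stable if $\xi\le\frac13$, or if $m_1=m_2$, or if $\xi<\xi_V$ and $k/\mu^3$ is small enough.

In an unstable channel, truncate (4) to a finite oscillator basis. The lowest $M^2$ is the minimum of $a_-[f]/a_+^{-1}[f]$ for the truncated matrices. It tends to $-\infty$ as the basis grows, however heavy the quarks are. This accounts for the imaginary masses reported for $\xi=1$ in [3].

**Heavy quark expansion**

Define

$$\Omega=\sqrt{2k/\mu},\qquad\beta^2=\mu\Omega,\qquad\varepsilon=\Omega/\Sigma,\qquad\mathbf x=\mathbf q/\beta,\qquad\mathbf y=\beta\mathbf r .$$

By the heavy quark limit we mean $\varepsilon\to0$ and $\kappa^2/\varepsilon\to0$, at fixed $\eta$, $\xi$, $C/\Omega$ and $A/\Omega^2$. We treat two cases.

- **(A) Stable kernel.** The channel is $0^-$ with $\xi\le\frac13$, or $1^-$ with $\xi<\xi_V$ or $m_1=m_2$.
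- **(B) Screened kernel.** The channel and $\xi\in[0,1]$ are arbitrary, and $v$ is replaced by $\min(v,\delta\Sigma)$. Here $\delta>0$ is any fixed number below a constant that depends only on $\eta$.

In both cases $a,b\ge\Sigma/2$ for small $\varepsilon$, so $\mathcal K$ is bounded and self-adjoint. With $h=\frac12(a+b)$ and $\Delta=\frac12(a-b)$, Eq. (4) becomes

$$(h-M)X+\Delta Y=0,\qquad\Delta X+(h+M)Y=0. \tag{11}$$

First let $\kappa=0$. On any fixed Schwartz function of $\mathbf x$, Taylor's theorem gives asymptotic series

$$h=\Sigma+h^{(1)}+h^{(2)}+\dots,\qquad\Delta=\Delta^{(1)}+\Delta^{(2)}+\dots$$

The $p$-th terms are $\varepsilon^p\Sigma$ times polynomials in $\mathbf x$ and $\mathbf y$. Half-integer powers do not occur, because each $T_j$ is even or odd in $\mathbf q$. Screening acts only at $y\ge c\,\varepsilon^{-1/2}$, so it changes no term of the series.

Put $\zeta=3$ for pseudoscalars and $\zeta=-1$ for vectors. Then

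$$h^{(1)}=\frac{q^2}{2\mu}+V_0,\qquad\Delta^{(1)}=-\zeta\xi V_0,\qquad V_0=kr^2-C .$$

The eigenvalues of $h^{(1)}$ are $M^{(1)}=\Omega Q-C$, where $Q=2n+l+\frac32$. The radial eigenfunctions are

$$\phi_{nl}=\left[\frac{2\,n!}{\Gamma(n+l+\frac32)}\right]^{1/2}x^lL_n^{l+1/2}(x^2)\,e^{-x^2/2}. \tag{12}$$

For the next order, put $\tau_\pm=\frac12(m_1^{-1}\pm m_2^{-1})$, $D_{ij}=\frac12(q_iV_0q_j+q_jV_0q_i)$ and $B=\operatorname{tr}D$. The canonical commutators give

$$\tfrac12\{q_iq_j,V_0\}=D_{ij}-k\delta_{ij},\qquad q_iV_0q_j=D_{ij}+k(\mathbf L\cdot\mathbf S)_{ij}.$$

We denote the value of $\mathbf L\cdot\mathbf S$ by $s$. It is $0$ for $S$ states and $-3$ for ${}^3D_1$ states. Inserting $\vartheta_\pm=\tau_\pm q+O(q^3)$ in (5) and (6), we find the second-order contribution of the $T_j$ to $a$:

$$\begin{aligned}0^-:\quad&\tau_+^2\,[2\xi B+3k(1-3\xi)],\\1^-:\quad&2\xi(\tau_+^2+\tau_-^2)D-2\xi\tau_-^2B+k(1+\xi)(\tau_+^2+2\tau_-^2)+ks\,[(1+3\xi)\tau_+^2+(1-\xi)\tau_-^2].\end{aligned}\tag{13}$$

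On averaging with $b$, the tensor $D$ cancels. Adding the expansions of $E$ and $v$, we obtain for $H\equiv h^{(2)}-(\Delta^{(1)})^2/2\Sigma$ the expression

$$H=-\frac{1-3\eta}{8\mu^3}q^4-\frac{kA}2r^4+\frac{k(1-2\eta)(3+2s)}{4\mu^2}+\frac{\xi}{\mu\Sigma}\Big[B+k\big(2s-\zeta-\tfrac32\big)\Big]-\frac{\zeta^2\xi^2}{2\Sigma}V_0^2 . \tag{14}$$

This operator is diagonal in $l$. Its last term comes from the negative-energy amplitude. The other relativistic terms are the familiar Breit-Fermi ones.

Starting from $X^{(0)}=\phi_{nl}$ and $Y^{(0)}=0$, Eq. (11) gives the recursion

$$\begin{aligned}2\Sigma\,Y^{(p)}&=-\sum_{i\ge1}\big[\Delta^{(i)}X^{(p-i)}+(h^{(i)}+M^{(i)})Y^{(p-i)}\big],\\(h^{(1)}-M^{(1)})X^{(p)}&=-\sum_{i\ge2}(h^{(i)}-M^{(i)})X^{(p+1-i)}-\sum_{i\ge1}\Delta^{(i)}Y^{(p+1-i)}.\end{aligned}\tag{15}$$

For $p=1$ the second right-hand side is $-(H-M^{(2)})\phi_{nl}$. At each order, orthogonality to $\phi_{nl}$ fixes $M^{(p+1)}$.

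In the vector channel, $\phi_{n+1,0}$ and $\phi_{n,2}$ are degenerate. Orthogonality to the partner is automatic for $p=1$. For $p\ge2$ it fixes the partner's coefficient in $X^{(p-1)}$, provided the two values of $\langle H\rangle$ differ.

Every $X^{(p)}$ and $Y^{(p)}$ is a polynomial times a Gaussian. The truncated series therefore solve (11) up to residuals of any desired order in $\varepsilon$.

**Control of the remainder**

We now allow $\kappa\ne0$ and show that these functions describe the true spectrum. The strategy is that of the harmonic approximation for Schrödinger operators [13], combined with a standard residual estimate [14].

*Step 1: a lower bound.* We claim that, uniformly for small $\varepsilon$,

$$a[F]+b[G]-2\Sigma\,\mathrm{Re}\langle F,G\rangle\ge c\big(\Sigma\|Y\|^2+\mathcal E[F]+\mathcal E[G]+v[\tilde X]\big)-c'\Omega\big(\|F\|^2+\|G\|^2\big). \tag{16}$$

In case (A), $\tilde X$ is $T_1$ applied to the argument of $a_+$. In case (B), $\tilde X=X$.

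The free part of the left side equals $4\Sigma\|Y\|^2+\mathcal E[F]+\mathcal E[G]$. The $C$ terms are $O(\Omega)$. By (8), the Coulomb terms are bounded by $2\pi\kappa q\le\frac12\mathcal E+2\pi^2\kappa^2\Sigma$. In case (A) the $v$ terms were bounded in the proof of Result 1.

In case (B), the quantities $|T_1-1|^2$ and $|T_j|^2$ for $j\ge2$ are at most $\max_i\vartheta_i^2\le2\mathcal E/\mu$. Since $0\le v\le\delta\Sigma$ and $T_1F-X=(T_1-1)F+Y$,

$$\big|v[T_1F]-v[X]\big|\le\tfrac16v[X]+14\,\delta\big(\Sigma\|Y\|^2+2\mathcal E[F]/\eta\big).$$

Also $v[T_jF]\le2\delta\,\mathcal E[F]/\eta$ for $j\ge2$. The same bounds hold for $G$. The two weights $w_1$ sum to $2$, and their moduli sum to at most $6$. The confining terms thus total at least

$$v[X]-c\,\delta\big(\Sigma\|Y\|^2+(\mathcal E[F]+\mathcal E[G])/\eta\big).$$

For small $\delta$ this proves (16).

*Step 2: counting the levels.* Take a sequence $\varepsilon\to0$ and solutions with $0<M\le\Sigma+c\,\Omega$, normalized by $\|X\|^2-\|Y\|^2=1$. The left side of (16) is then $2(M-\Sigma)$, and $\|F\|^2+\|G\|^2=2+4\|Y\|^2$.

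It follows that $(M-\Sigma)/\Omega$ is bounded and that $\|Y\|^2=O(\varepsilon)$. It also follows that $\tilde X$ is uniformly localized in $x$ and $y$, and that $\tilde X-X\to0$. By Rellich's criterion, a subsequence of $X$ converges in $L^2$ to a unit vector. Testing the first equation of (11) against Schwartz functions shows that this vector is an eigenfunction of $h^{(1)}/\Omega$, with eigenvalue $\lim(M-\Sigma)/\Omega$.

Orthogonal eigenvectors of $\mathcal K$ satisfy $\langle X,X'\rangle=\langle Y,Y'\rangle$, so their limits are orthogonal. The same argument applies to orthonormal approximate eigenvectors with arbitrarily small residuals. It therefore also excludes essential spectrum from this range in case (B).

Hence all masses in this range lie in the windows

$$|M-M_0|<\Omega,\qquad M_0=\Sigma-C+\Omega Q .$$

Each window contains at most $N$ masses, where $N=1$ or $2$ is the multiplicity of the oscillator level.

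*Step 3: locating the levels.* Set $\Sigma=1$. Take the $N$-dimensional trial space $X=\phi$, $Y=\frac12\zeta\xi V_0\phi$, with $\phi$ in the oscillator eigenspace. Its residuals in (11) at $M=M_0$ are $O(\rho)$, where $\rho=\varepsilon^2+\kappa\sqrt\varepsilon$. Here the Coulomb term is bounded by Hardy's inequality $\|f/r\|\le2\|qf\|$.

Since $a,b\ge\frac12$, the operator $\mathcal K-1/M_0$ is $O(\rho)$ on this space in the energy norm. For $\|\phi\|=1$, direct substitution gives

$$\frac{a[F]+b[G]}{2\,\mathrm{Re}\langle F,G\rangle}=M_0+\Big\langle\phi,\Big(H-\frac\kappa r\Big)\phi\Big\rangle+O(\varepsilon^3+\kappa\varepsilon^{3/2}). \tag{17}$$

Let $P$ be the spectral projector of $\mathcal K$ for the window. For a unit trial vector $\Psi$, the spectral theorem bounds the energy norm of $(1-P)\Psi$ by $O(\rho/\varepsilon)$, which tends to zero. With Step 2, $P$ has rank exactly $N$ and maps the trial space onto its range.

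Replacing $\Psi$ by $P\Psi$ changes the quadratic form of $\mathcal K-1/M_0$ by $O(\rho^2/\varepsilon)$ and the squared norm by $O(\rho^2/\varepsilon^2)$. By the min-max principle, the true masses differ from the stationary values of (17) by

$$O(\rho^2/\varepsilon)=O(\varepsilon^3+\kappa^2).$$

For $\kappa=0$ and distinct values of $\langle H\rangle$, the masses are now known to be separated by at least $c\,\varepsilon^2$. A truncation of (15) with residual $O(\varepsilon^p)$ then gives the mass to $O(\varepsilon^p)$ and the eigenvector to $O(\varepsilon^{p-2})$. Since $p$ is arbitrary, both series are asymptotic to all orders.

**Wave functions and mass spectrum**

Put $d_n=\sqrt{(n+1)(n+l+\frac32)}$ and suppress the index $l$. Terms with negative indices are zero. The Laguerre recurrence gives

$$x^2\phi_n=Q\phi_n-d_n\phi_{n+1}-d_{n-1}\phi_{n-1},\qquad y^2\phi_n=(2Q-x^2)\phi_n .$$

These relations determine all matrix elements of $H$. In particular,

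$$\begin{gathered}R\equiv\langle x^4\rangle=\langle y^4\rangle=\tfrac12\big[3Q^2+\tfrac34-l(l+1)\big],\qquad\langle V_0^2\rangle=\tfrac14\Omega^2R-C\Omega Q+C^2,\\\langle B\rangle=k(2Q^2-R+3)-C\beta^2Q.\end{gathered}\tag{18}$$

Expanding $L_n^{l+1/2}$ in the polynomials $L_i^l$ gives

$$I_{nl}\equiv\Big\langle\frac1y\Big\rangle=\frac{n!}{\Gamma(n+l+\frac32)}\sum_{i=0}^n\binom{2i}{i}^2\frac{(n-i+l)!}{16^i\,(n-i)!}.$$

The step $p=1$ of (15) yields the wave functions

$$\begin{aligned}X={}&\phi_n-\frac{d_n}\Omega\big[u_-(Q+1)+u_0\big]\phi_{n+1}+\frac{d_{n-1}}\Omega\big[u_-(Q-1)+u_0\big]\phi_{n-1}\\&+\frac1{4\Omega}\Big(u_++\frac{\xi\Omega^2}{2\Sigma}\Big)\big(d_nd_{n+1}\phi_{n+2}-d_{n-1}d_{n-2}\phi_{n-2}\big),\\Y={}&\frac{\zeta\xi}{2\Sigma}V_0\phi_n,\end{aligned}\tag{19}$$

where

$$u_\pm=\frac{(1-3\eta)\Omega^2}{8\mu}\pm\Big(\frac A{4\mu}+\frac{\zeta^2\xi^2\Omega^2}{8\Sigma}\Big),\qquad u_0=\frac{C\Omega\,(2\xi+\zeta^2\xi^2)}{4\Sigma}.$$

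The full $4\times4$ amplitude follows from (3). Inserting (18) in (17) gives the mass formula

$$\boxed{\begin{aligned}M_{nl}={}&\Sigma-C+\Omega Q-\frac{\Omega^2}{8\mu}\big[(1-3\eta)R-(1-2\eta)(3+2s)\big]-\frac{AR}{4\mu}-\kappa\beta I_{nl}\\&+\frac\xi{2\Sigma}\Big[\Omega^2\big(2Q^2-R+\tfrac32-\zeta+2s\big)-2C\Omega Q\Big]-\frac{\zeta^2\xi^2}{2\Sigma}\langle V_0^2\rangle .\end{aligned}}\tag{20}$$

Here $(l,\zeta,s)$ is $(0,3,0)$ for ${}^1S_0$, $(0,-1,0)$ for ${}^3S_1$ and $(2,-1,-3)$ for ${}^3D_1$.

> **Result 2.** Take the heavy quark limit in case (A) or (B). Any fixed number of lowest positive masses of (1), counted with multiplicity, are isolated eigenvalues given by (20) with error $O\big(\Sigma(\varepsilon^3+\kappa^2)\big)$.
>
> Suppose also that $\kappa=0$ and, in the vector channel, that the splitting (22) below is nonzero. Then (15) gives the masses and wave functions to all orders, independently of the screening height. Equation (19) holds up to normalization and an $L^2$ error $O(\varepsilon^2)$, apart from an $O(\varepsilon)$ admixture of the degenerate $S$ or $D$ partner.

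To the same accuracy, the hyperfine and $S$–$D$ splittings are

$$M({}^3S_1)-M({}^1S_0)=\frac{2\xi\Omega^2+4\xi^2\langle V_0^2\rangle}{\Sigma}, \tag{21}$$

$$M_{n,2}-M_{n+1,0}=-\frac{3\Omega^2}{8\mu}\big[1-\eta(1-4\xi+\xi^2)\big]+\frac{3A}{4\mu}+\kappa\beta\,(I_{n+1,0}-I_{n,2}). \tag{22}$$

**Bounds at finite quark masses**

For $\xi=A=\kappa=0$, without screening, no limit is needed. We have $\sum_jT_j^\dagger r^2T_j=r^2+Z_a$, where $Z_a$ is a multiplication operator. In the pseudoscalar channel,

$$Z_a=\vartheta_+'^2+2\sin^2\vartheta_+/q^2 .$$

In the vector channel with polarization $\mathbf e$, write $\mathbf F=f_L\Pi\mathbf e+f_T(1-\Pi)\mathbf e/\sqrt2$. On $(f_L,f_T)$, the matrix of $\mathbf L^2$ has diagonal entries $4,2$ and off-diagonal entries $-2\sqrt2$. Both $\mathbf n\cdot\mathbf F$ and $\mathbf n\times\mathbf F$ have $l=1$. Hence

$$Z_a=\begin{pmatrix}\vartheta_+'^2-2\sin^2\vartheta_+/q^2&2\sqrt2\,(1-\cos\vartheta_+\cos\vartheta_-)/q^2\\2\sqrt2\,(1-\cos\vartheta_+\cos\vartheta_-)/q^2&\vartheta_-'^2\end{pmatrix}.$$

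Now $\vartheta_+'^2-\vartheta_-'^2=m_1m_2/(\omega_1\omega_2)^2$ and $\sin^2\vartheta_+-\sin^2\vartheta_-=q^2/(\omega_1\omega_2)$. So in both channels

$$\|\Delta\|\le\Delta_*\equiv\frac{3k}{2m_1m_2}.$$

With $z_i=1/[\omega_i(\omega_i+m_i)]$, averaging $a$ and $b$ gives $h=E-C+kr^2+kZ$, where

$$Z=\sum_{i=1}^2\Big[\frac{m_i^2}{4\omega_i^4}+(1+s)z_i\Big]+q^2z_1z_2\times\begin{cases}-1&(0^-)\\\ \Pi&(1^-).\end{cases}\tag{23}$$

Put $t=\omega_i/m_i$ and $e_i=(\omega_i-m_i)/m_i^3$. Then

$$0\le\frac{1-t^{-4}}{4m_i^2}\le e_i,\qquad z_i(0)-z_i=\frac{(t+2)\,e_i}{2t(t+1)}\le\frac34e_i,\qquad q^2z_i^2=\frac{e_i}{t^2(t+1)}\le\min\Big\{\frac{e_i}2,\ z_i(0)-z_i\Big\}.$$

Using also $2z_1z_2\le z_1^2+z_2^2$ and $0\le\Pi\le1$, we obtain bounds that are diagonal in $l$:

$$(1-\theta)\mathcal E+kr^2\le h-\Sigma_l\le(1+\theta_l)\mathcal E+kr^2. \tag{24}$$

Here $m=\min(m_1,m_2)$, and

$$\theta=\frac{2k}{m^3},\qquad\theta_0=0,\qquad\theta_2=\theta,\qquad\Sigma_l=\Sigma-C+\frac{k(1-2\eta)(3+2s)}{4\mu^2}.$$

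Assume $\theta<1$ and $h_*\equiv\Sigma-C-3k/(2m^2)>0$. Then $h\ge h_*$, and completing the square in $Y$ gives

$$\tfrac12\big(a[F]+b[G]\big)=h[X]+h[Y]+2\,\mathrm{Re}\langle X,\Delta Y\rangle\ge h[X]-\frac{\Delta_*^2}{h_*}\|X\|^2 .$$

Also $\mathrm{Re}\langle F,G\rangle\le\|X\|^2$. We use these two inequalities in (9) for a lower bound, and take $Y=0$ for an upper bound. In terms of the eigenvalues $\lambda_i(h)$,

$$\lambda_i(h)-\Delta_*^2/h_*\le M_i\le\lambda_i(h). \tag{25}$$

It remains to bound the two operators in (24). For the upper one we use the tangent method of [9]. The function $\mathcal E$ is concave in $q^2$, and replacing it by a tangent gives an oscillator. Its level is at most $(1+\theta_l)\mathcal E(q)+kQ^2/q^2$, where $q$ is the point of tangency.

For the lower one we compare with a solvable potential in momentum space. Put $\gamma^2=3(1-3\eta)/(8\mu^2)$. The power series of $\sinh^2u$, together with $\tanh u\le u$, gives

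$$\frac1{3\cosh^2u}\le\frac1{u^2}-\frac1{\sinh^2u}\le\frac13 . \tag{26}$$

Jensen's inequality with weights $\mu/m_i$, followed by the right half of (26), gives

$$\mathcal E\ge\sum_i\frac{q^2/2m_i}{1+q^2/4m_i^2}\ge\frac{q^2/2\mu}{1+\frac23\gamma^2q^2}\ge\frac{\tanh^2\gamma q}{2\mu\gamma^2}.$$

The left half of (26) bounds the centrifugal term. Define

$$g=k\gamma^2,\qquad E_\infty=\frac{(1-\theta)\Omega^2}{4g},\qquad\Omega_l^2=(1-\theta)\Omega^2+g^2\big[1-\tfrac43l(l+1)\big],\qquad\nu=\frac{\Omega_l}{2g}.$$

In the variable $u=\gamma q$, the lower radial operator in (24) is then at least

$$E_\infty+g\Big[-\frac{d^2}{du^2}+\frac{l(l+1)}{\sinh^2u}-\frac{\nu^2-\frac14}{\cosh^2u}\Big].$$

The bracket is the Pöschl-Teller operator [15]. Its eigenvalues are $-(\nu-Q)^2$ for $Q<\nu$, and its continuum starts at zero. Since $E_\infty-g(\nu-Q)^2=\Omega_lQ-\frac23gR$, we arrive at

$$M_{nl}^-=\Sigma_l+\Omega_lQ-\tfrac23gR-\frac{\Delta_*^2}{h_*},\qquad M_{nl}^+=\Sigma_l+\min_{q>0}\Big[(1+\theta_l)\mathcal E(q)+\frac{kQ^2}{q^2}\Big]. \tag{27}$$

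If $4g^2Q^2\ge\Omega_l^2$, the expression $\Omega_lQ-\frac23gR$ is replaced by $E_\infty$.

> **Result 3.** Let $\xi=A=\kappa=0$, $|C|<\Sigma$, $\theta<1$ and $h_*>0$. For every $n\ge0$, the $(n+1)$-th pseudoscalar mass lies in $[M_{n0}^-,M_{n0}^+]$. The $i$-th vector mass lies between the $i$-th smallest $M_{nl}^-$ and the $i$-th smallest $M_{nl}^+$, where $n\ge0$ and $l=0,2$.

**Numerical Results**

The following numbers are direct evaluations of the formulas, with no fit. We take $m_c=1.49$ GeV and $m_b=5.07$ GeV from [6]. For equal masses, the vector equation of [6] corresponds to $k=2\omega_{q\bar q}^2$ and $C=kC_0/\omega_0^2$. We use these values for all three systems, read from Table 1 of [6] and rounded.

| | $k$ (GeV³) | $C$ | $1S$ bounds | $1S$, Eq. (20) | $2S$ bounds | $2S$, Eq. (20) |
|---|---|---|---|---|---|---|
| $c\bar c$ | 0.037 | 0.35 | 3.106–3.119 | 3.112 | 3.667–3.712 | 3.680 |
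| $c\bar b$ | 0.049 | 0.45 | 6.542–6.557 | 6.549 | 7.052–7.103 | 7.067 |
| $b\bar b$ | 0.095 | 0.89 | 9.662–9.665 | 9.663 | 10.195–10.203 | 10.196 |

*Table 1. The bounds (27), rounded outwards, for $\xi=A=\kappa=0$. Masses and $C$ are in GeV. The $1S$ intervals hold in both channels, and the $2S$ intervals refer to the pseudoscalar.*

| | Ref. [6] | Eq. (21), $\xi=1$ | Data quoted in [6] |
|---|---|---|---|
| $J/\psi-\eta_c$ | 151 | 134 | 114 |
| $B_c^*-B_c$ | 311 | 78 | – |
| $\Upsilon-\eta_b$ | 789 | 211 | 62 |

*Table 2. Ground state hyperfine splittings in MeV, with the same $k$ and $C$. These are values of an asymptotic formula, and Result 3 does not apply to them.*

## 3 Discussions and Conclusion

We have obtained analytical masses and wave functions from the full Salpeter equation and proved how they relate to its exact solutions. They differ from the earlier analytical treatment in four ways.

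First, $E^2=\Sigma^2+q^2/\eta+\dots$, so the term $\hat q^2$ in the mass spectral equations of [6,7] should be $\hat q^2/4\eta$. At a given potential this multiplies the leading level spacing by $(m_1+m_2)/(2\sqrt{m_1m_2})$, which is $1.19$ for $B_c$.

Second, pseudoscalar and vector mesons have the same leading oscillator. The unequal parameters $\beta_P$ and $\beta_V$ of [6] split them at first order. The actual splitting (21) is of second order, and its $\langle V_0^2\rangle$ term comes from the negative-energy amplitude. Table 2 shows that most of the excess $\Upsilon-\eta_b$ splitting of [6] disappears without a refit.

Third, the $S$–$D$ degeneracy was attributed in [6] to the absence of one-gluon exchange. Equation (22) shows that the confining kernel alone generally lifts it, by an amount independent of $n$ at this order.

Fourth, among the six mesons of [6], the unscreened kernel $\gamma_\mu\otimes\gamma^\mu$ is stable only for $J/\psi$ and $\Upsilon$. For $B_c^*$ the threshold is $\xi_V\approx0.86$. For the other four mesons, Eq. (20) gives the levels of the screened kernel, and it does not depend on the screening height.

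The results have limits. We have not evaluated the constant in the remainder of Result 2, nor the largest admissible screening height. The Coulomb and anharmonic terms enter (20) at first order, which need not be accurate for realistic couplings. The explicit bounds cover only the time-like oscillator kernel, and the borderline $\xi=\xi_V$ for unequal masses is left open. A fit of (20) to data, and the use of (19) in transition amplitudes, remain for further work.
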